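\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\maj}{\operatorname{maj}}

\title{Sums of squares just beyond the Hurwitz--Radon bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formulas of Yuzvinsky, Lam--Smith and Hu--Huang--Zhang are sums-of-squares
identities of size $[2n+2,\,2^n-d,\,2^n]$ with $d$ of order $2^n/\sqrt n$.
We improve all three of these families by a power of $n$. We construct integer
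identities with $d=O(2^n/n)$ for $n\equiv1\pmod 4$, and with $d=O(2^n/n^{3/4})$
for even $n$. We also prove a stability version of the Hurwitz--Radon theorem.
It shows that every real identity of this size with $n\not\equiv 3\pmod 4$ has
$d\ge 2^n/(6n+6)$. For $n\equiv1\pmod4$ the least possible $d$ is therefore
determined up to an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}

A triple $[r,s,N]$ is \emph{admissible} over a ring $K$ if there is an identity
\[
(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_s^2)=z_1^2+\dots+z_N^2
\]
in which the $z_k$ are bilinear forms in $x$ and $y$ with coefficients in $K$.
For $K=\Z$ or $\R$, this is equivalent to the existence of $N\times s$ matrices
$A_1,\dots,A_r$ over $K$ satisfying the Hurwitz equations
\begin{equation}\label{eq:hurwitz}
A_i^TA_j+A_j^TA_i=2\delta_{ij}I_s .
\end{equation}
An identity over $\Z$ holds over every commutative ring.

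The Hurwitz--Radon theorem \cite{Hu,Ra,Sh} says that $[r,N,N]$ is admissible over
$\R$, or over $\Z$, if and only if $r\le\rho(N)$. Here, for $N$ an odd multiple of $2^n$,
\[
\rho(N)=2n+1,\ 2n,\ 2n,\ 2n+2\qquad\text{for}\quad n\equiv0,1,2,3\pmod 4 .
\]
To measure what is lost when $r$ exceeds $\rho(N)$, define the \emph{defect}
\[
\Delta_K(r,N)=\min\{d\ge0:\ [r,N-d,N]\text{ is admissible over }K\}.
\]
Clearly $\Delta_\R\le\Delta_\Z$, and both are nondecreasing in $r$.

\subsection*{Previous results}
Yuzvinsky \cite{Yu} proposed three families of identities, which say that for $n\ge4$
\begin{equation}\label{eq:old}
\Delta_\Z(2n+2,2^n)\le\varphi(n):=
\begin{cases}
\binom{n}{n/2},& n\equiv0\pmod 4,\\[2pt]
2\binom{n-1}{(n-1)/2},& n\equiv1\pmod 4,\\[2pt]
4\binom{n-2}{(n-2)/2},& n\equiv2\pmod 4.
\end{cases}
\end{equation}
Lam and Smith \cite{LS} established the first two families. Hu, Huang and Zhang
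\cite{HHZ} reproved these and established the third. In all three cases
$\varphi(n)\sim\sqrt{2/\pi}\;2^n/\sqrt n$.

To my knowledge, \eqref{eq:old} has remained the best upper bound. The identities
of \cite{LMO} are restrictions of Hurwitz--Radon identities. The generalized
doubling construction of Zhang and Huang \cite{ZH} preserves the ratio $s/N$, so
applying it to \eqref{eq:old} does not lower the relative defect.

The classical topological obstructions (see \cite{Sh}) apply to all nonsingular
bilinear maps $\R^r\times\R^s\to\R^N$. Such maps exist as soon as $N\ge r+s-1$, so
these obstructions cannot give a lower bound for $\Delta_\R(r,N)$ larger than $r-1$.
I know of no earlier lower bound for $\Delta_\R(2n+2,2^n)$ that is superlinear in $n$.

\subsection*{New results}
The first theorem gives the new identities.

\begin{thm}\label{thm:upper}
Let $a,b$ be positive integers.
\begin{enumerate}
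\item[(a)] If $n\equiv1\pmod4$ and $2a+2b=n+1$, then
\[
\Delta_\Z(2n+2,2^n)\le\binom{2a}{a}\binom{2b}{b}.
\]
\item[(b)] If $n$ is even, $2a\equiv n+2\pmod 4$ and $a(2a-1)+4b\le 2n+1$, then
\[
\Delta_\Z(2n+2,2^n)\le 2^{\,n+2-2a-2b}\binom{2a}{a-1}\binom{2b}{b}.
\]
\item[(c)] If $n\equiv2\pmod 4$ and $n\ge6$, then
\[
\Delta_\Z(2n+2,2^n)\le14\binom{n-4}{(n-4)/2}.
\]
\end{enumerate}
\end{thm}

The case $a=1$ of (a) and (b) gives the two Yuzvinsky--Lam--Smith families.
Theorem~\ref{thm:upper} is strictly better than \eqref{eq:old} for all $n\ge9$ with
$n\equiv1$, all $n\ge14$ with $n\equiv2$, and all $n\ge68$ with $n\equiv0\pmod 4$;
see Section~\ref{sec:final}. For example:
\[
\begin{array}{c|c|c}
n&\text{from \eqref{eq:old}}&\text{from Theorem \ref{thm:upper}}\\ \hline
9&[20,\,372,\,512]&[20,\,392,\,512]\\
13&[28,\,6344,\,8192]&[28,\,6792,\,8192]\\
14&[30,\,12688,\,16384]&[30,\,12856,\,16384]\\
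17&[36,\,105332,\,131072]&[36,\,113432,\,131072]
\end{array}
\]

The second theorem applies to all real identities, of all sizes.

\begin{thm}[Stability of the Hurwitz--Radon theorem]\label{thm:stab}
Suppose that $[r,s,N]$ is admissible over $\R$. Then there is an integer $N'\ge0$ with
\[
|N-N'|\le 3r\,(N-s)
\]
such that either $N'=0$ or $\rho(N')\ge r$.
\end{thm}

Together they give the following bounds, which cover the whole range
$\rho(N)<r\le 2n+2$.

\begin{thm}\label{thm:order}
Let $N$ be an odd multiple of $2^n$, where $n\ge4$.
\begin{enumerate}
\item[(i)] If $n\equiv1\pmod 4$ and $r\in\{2n+1,2n+2\}$, or if $n\equiv2\pmod4$ and
$r=2n+1$, then
\[
\frac{2^n}{6n+6}\le\Delta_\R(r,N)\le\Delta_\Z(r,N)\le\frac8\pi\cdot\frac{2^n}{n-1}.
\]
\item[(ii)] If $n$ is even and $r=2n+2$, then
\[
\frac{2^n}{6n+6}\le\Delta_\R(r,N)\le\Delta_\Z(r,N)\le
\Bigl(\frac{4\cdot3^{3/4}}{\pi}+o(1)\Bigr)\frac{2^n}{n^{3/4}},
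\]
where $o(1)$ refers to $n\to\infty$.
\end{enumerate}
\end{thm}

In case (i) the defect has order exactly $2^n/n$, over both $\Z$ and $\R$. It follows
that the factor $3r$ in Theorem~\ref{thm:stab} cannot be replaced by $o(r)$.
In case (ii) a gap of order $n^{1/4}$ remains, and I do not determine the true order.

\subsection*{Methods and their sources}
The proof of \eqref{eq:old} in \cite{HHZ} corrects signs with a majority function.
It then deletes the basis vectors at which the vote is tied, a fraction of order
$n^{-1/2}$. We correct signs with a \emph{product} of two such functions in disjoint
sets of variables. A basis vector then has to be deleted only when both votes are close.

We work with quotients of a signed cube by a binary code, as in the description of
Clifford modules by doubly even codes in \cite{DF}. The blocks of odd weight in
Section~\ref{sec:upper} are akin to Majorana fermion codes with an odd logical
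operator \cite{BTL}.

The proof of Theorem~\ref{thm:stab} rotates an approximate Clifford system into an
exact auxiliary one. This is modelled on the rotation argument of Ben Efraim and
Lust-Piquard \cite{BL} and on the swapping argument of \cite{CRSV}. Its last step is
an averaging argument from the stability theory of group representations
\cite{GH,DOT}. Dimension bounds for matrices that almost anticommute in the
Hilbert--Schmidt norm appear, for instance, in \cite{PR}. The sharp linear dependence
on $r$ here comes from using the trace norm together with a rank bound derived from
\eqref{eq:hurwitz}.

Apart from textbook facts, the proofs use only the Hurwitz--Radon theorem and, for one
case of Theorem~\ref{thm:order}, the classical doubling lemma.
Sections~\ref{sec:upper} and~\ref{sec:lower} are independent and have separate notation.

\section{The construction}\label{sec:upper}

For binary vectors, $|v|$ is the Hamming weight, $v\cdot w\in\F_2$ is the standard
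inner product, and $\epsilon_i$ is the $i$th unit vector. A subspace of $\F_2^p$ is
\emph{doubly even} if all its weights are divisible by $4$. We write $\maj$ for the
majority of an odd number of bits, and we put
\[
\beta_k=4^{-k}\binom{2k}{k}.
\]

\begin{defi}
A \emph{block} of length $p$ is a triple $(U,\chi,h)$, where $U\subseteq\F_2^p$ is a
doubly even subspace, $\chi\in U^\perp$, and $h:\F_2^p\to\F_2$ satisfies
\[
h(x+c)=h(x)+\chi\cdot c\qquad(x\in\F_2^p,\ c\in U^\perp).
\]
Its \emph{weight} is $|\chi|$. A point $x\in\F_2^p$ is \emph{sensitive} if
$h(x+\epsilon_i)\ne h(x)$ for some $i$. We denote the fraction of sensitive points
by $\theta$.
\end{defi}

\begin{prop}\label{prop:main}
Suppose there is a block of length $p$, of weight congruent to $n+1$ modulo $4$, and
with sensitive fraction $\theta$. If $b\ge1$ and $p+4b\le2n+1$, then
\[
\Delta_\Z(2n+2,2^n)\le 2^n\,\theta\,\beta_b .
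\]
\end{prop}

\begin{proof}
Let $r=2n+2$ and $\Omega=\F_2^r$, and let $\Omega_0$ be the subspace of vectors of
even weight. Write $v\in\Omega$ as
\[
v=(x,y,t)\in\F_2^p\times\F_2^{4b}\times\F_2^{\,r-p-4b}.
\]
By hypothesis, $t$ has at least one coordinate. Define functions $\Omega\to\F_2$ by
\begin{gather*}
z_k(v)=y_{2k-1}+y_{2k}\quad(1\le k\le 2b),\qquad
\lambda(v)=\chi\cdot x,\qquad \mu(v)=z_1(v),\\
h(v)=h(x),\qquad g(v)=\maj\bigl(z_1(v),\dots,z_{2b-1}(v)\bigr).
\end{gather*}

\medskip\noindent\emph{Step 1: a code of dimension $n+1$.}
On $\Omega_0$ define
\[
q(v)=\tfrac12|v|+\lambda(v)\mu(v)\pmod 2 .
\]
This is a quadratic form, with polar form
\[
B(v,w)=q(v+w)+q(v)+q(w)=v\cdot w+\lambda(v)\mu(w)+\mu(v)\lambda(w).
\]
Let $D$ be the space of vectors $(x,y,0)$ in which $x\in U$ and the support of $y$ is
a union of an even number of the pairs $\{2k-1,2k\}$. Then $D$ is doubly even, and
$\lambda$ and $\mu$ vanish on $D$. Hence $q$ vanishes on $D$. Choose a subspace $C$
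with $D\subseteq C\subseteq\Omega_0$ that is maximal subject to $q|_C=0$.

We compute $|C|$ by evaluating $\sigma=\sum_{v\in\Omega_0}(-1)^{q(v)}$ in two ways.
With $\mathrm i=\sqrt{-1}$,
\[
\sigma=\operatorname{Re}\sum_{v\in\Omega}\mathrm i^{|v|}(-1)^{\lambda(v)\mu(v)} .
\]
Summing over $y_1,y_2$ gives the factor
$(1+\mathrm i(-1)^{\chi\cdot x})^2=(1+\mathrm i)^2(-1)^{\chi\cdot x}$.
The remaining sum factors over the coordinates, so
\[
\sigma=\operatorname{Re}\bigl[(1+\mathrm i)^{r-|\chi|}(1-\mathrm i)^{|\chi|}\bigr]
=\operatorname{Re}\bigl[2^{n+1}\,\mathrm i^{\,n+1-|\chi|}\bigr]=2^{n+1}.
\]
On the other hand, let $C'=\{v\in\Omega_0:B(v,C)=0\}$, which contains $C$. For $c\in C$
we have $q(v+c)=q(v)+B(v,c)$. Thus the cosets of $C$ outside $C'$ contribute $0$ to
$\sigma$. By maximality of $C$, we have $q=1$ on $C'\setminus C$. Therefore
$\sigma=|C|\,(2-[C':C])$. Since $\sigma>0$, we get $C'=C$ and
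\begin{equation}\label{eq:sizeC}
|C|=2^{n+1}.
\end{equation}

For $c\in C$ and $w\in D$ we have $0=B(c,w)=c\cdot w$. So the $x$-part of $c$ lies in
$U^\perp$, and $z_k(c)=\mu(c)$ for all $k$. Consequently, for $v\in\Omega$ and $c\in C$,
\begin{equation}\label{eq:equiv}
\begin{gathered}
h(v+c)=h(v)+\lambda(c),\qquad g(v+c)=g(v)+\mu(c),\\
z_k(v+c)=z_k(v)+\mu(c)\quad(1\le k\le 2b).
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2: perturbed Clifford generators.}
Consider the real Clifford algebra with anticommuting generators $e_1,\dots,e_r$ and
$e_i^2=1$. Declare the monomials $e_v=e_1^{v_1}\cdots e_r^{v_r}$, $v\in\Omega$, to be
orthonormal. Let $L_i$ be left multiplication by $e_i$, and let $R_c$ be right
multiplication by $e_c$. Then $L_ie_v=\pm e_{v+\epsilon_i}$ and $R_ce_v=\pm e_{v+c}$.
Every $L_i$ commutes with every $R_c$. Also $R_cR_{c'}=\pm R_{c+c'}$, and
$R_c^2=(-1)^{|c|/2}$ for $c\in\Omega_0$.

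Define diagonal involutions $H,G,K$ by
\[
He_v=(-1)^{h(v)}e_v,\qquad Ge_v=(-1)^{g(v)}e_v,\qquad Ke_v=(-1)^{h(v)g(v)}e_v ,
\]
and put
\[
\Gamma_i=L_i\quad(i\le p),\qquad \Gamma_j=KL_jK\quad(j>p).
\]
These are signed permutation matrices with square $1$, so they are symmetric. Two
distinct ones anticommute if both indices are at most $p$, or if both exceed $p$.

Now let $i\le p<j$. Write $\partial_ih(v)=h(v+\epsilon_i)+h(v)$, and define
$\partial_jg$ similarly. The function $h$ does not depend on coordinate $j$, and $g$
does not depend on coordinate $i$. Hence
\[
\Gamma_i\Gamma_je_v=(-1)^{h(v)\,\partial_jg(v)}L_iL_je_v,\qquad
\Gamma_j\Gamma_ie_v=(-1)^{h(v+\epsilon_i)\,\partial_jg(v)}L_jL_ie_v .
\]
It follows that
\begin{equation}\label{eq:anti}
(\Gamma_i\Gamma_j+\Gamma_j\Gamma_i)e_v=
\begin{cases}
\pm2e_{v+\epsilon_i+\epsilon_j}&\text{if }\partial_ih(v)=\partial_jg(v)=1,\\
0&\text{otherwise.}
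\end{cases}
\end{equation}

\medskip\noindent\emph{Step 3: passing to the quotient by $C$.}
For $c\in C$ let $T_c=R_cG^{\lambda(c)}$. We claim that $T_c$ commutes with
$\Gamma_1,\dots,\Gamma_r$. For $i\le p$ this holds because $L_i$ commutes with $R_c$
and with $G$. For the other indices, \eqref{eq:equiv} gives
\[
KT_cKe_v=(-1)^{h(v)g(v)+\lambda(c)g(v)+(h(v)+\lambda(c))(g(v)+\mu(c))}R_ce_v ,
\]
that is, $KT_cK=(-1)^{\lambda(c)\mu(c)}R_cH^{\mu(c)}$. This operator commutes with
$L_j$ for $j>p$, which proves the claim.

By \eqref{eq:equiv} we also have $GR_c=(-1)^{\mu(c)}R_cG$. Therefore
\[
T_c^2=(-1)^{\lambda(c)\mu(c)}R_c^2=(-1)^{q(c)}=1,\qquad T_cT_{c'}=\pm T_{c+c'} .
\]
So $T_c$, $T_{c'}$ and $T_cT_{c'}$ all have square $1$, and hence $T_c$ and $T_{c'}$
commute.

Choose a basis $c_1,\dots,c_{n+1}$ of $C$, and set
\[
\Sigma=|C|^{-1/2}\prod_{k=1}^{n+1}(1+T_{c_k}),\qquad f_v=\Sigma e_v .
\]
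Expanding the product shows that $f_v$ is a unit vector supported on the coset $v+C$.
Since $\Sigma T_c=\pm\Sigma$, we have $f_{v+c}=\pm f_v$ for $c\in C$. Since $\Sigma$
commutes with each $\Gamma_i$, we have $\Gamma_if_v=\pm f_{v+\epsilon_i}$ for all $i$,
and \eqref{eq:anti} remains true with $f$ in place of $e$.

Choosing one $v$ from each coset of $C$ gives an orthonormal family of vectors $f_v$.
By \eqref{eq:sizeC}, there are $2^n$ cosets of even weight and $2^n$ of odd weight.

\medskip\noindent\emph{Step 4: deleting basis vectors.}
Let $X$ be the set of all $v=(x,y,t)\in\Omega_0$ such that
\begin{itemize}
\item $x$ is sensitive, and
\item exactly $b$ of the bits $z_1(v),\dots,z_{2b}(v)$ equal $1$.
\end{itemize}
By \eqref{eq:equiv}, $X$ is a union of cosets of $C$. Since $t$ has at least one
coordinate, $(x,y)$ is uniformly distributed when $v$ is uniform in $\Omega_0$. So $X$
consists of exactly $d=2^n\theta\beta_b$ cosets.

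Suppose that $v\in\Omega_0$, $i\le p<j$ and $\partial_ih(v)=\partial_jg(v)=1$. Put
$v'=v+\epsilon_i+\epsilon_j$. We claim that
\begin{equation}\label{eq:cover}
v\in X\quad\text{or}\quad v'\in X .
\end{equation}
Indeed, the $x$-parts of $v$ and $v'$ are both sensitive. Among $z_1,\dots,z_{2b-1}$,
one of these two vectors has $b-1$ ones and the other has $b$. They have the same value
of $z_{2b}$. Whichever value this is, one of them has exactly $b$ ones among
$z_1,\dots,z_{2b}$. This proves \eqref{eq:cover}.

Let $V_0$ be the span of the $f_v$ with $v\in\Omega_0\setminus X$, and let $V_1$ be the
span of the $f_v$ with $|v|$ odd. Their dimensions are $2^n-d$ and $2^n$. Let $A_i$ be
the matrix of $\Gamma_i:V_0\to V_1$ in the orthonormal bases from Step 3. Its entries
lie in $\{0,\pm1\}$. The entries of $A_i^TA_j+A_j^TA_i$ are the numbers
\[
\langle f_w,(\Gamma_i\Gamma_j+\Gamma_j\Gamma_i)f_v\rangle ,
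\]
where $v,w$ run over the chosen representatives in $\Omega_0\setminus X$.
If $i,j\le p$ or $i,j>p$, this matrix is $2\delta_{ij}I$ by Step 2. If $i\le p<j$, then
\eqref{eq:anti} and \eqref{eq:cover} show that $(\Gamma_i\Gamma_j+\Gamma_j\Gamma_i)f_v$
is either $0$ or $\pm2f_{v'}$ with $v'\in X$. In both cases it is orthogonal to $V_0$.
Thus \eqref{eq:hurwitz} holds, and $[2n+2,2^n-d,2^n]$ is admissible over $\Z$.
\end{proof}

It remains to find blocks with few sensitive points.

\begin{lem}\label{lem:maj}
Let $\chi_1,\dots,\chi_{2a-1}\in\F_2^p$ be linearly independent vectors of the same
weight $w$, with $\chi_k\cdot\chi_l\equiv w\pmod2$ for all $k,l$. Put
\[
U=\operatorname{span}\{\chi_1+\chi_k:1\le k\le 2a-1\},\qquad
h(x)=\maj(\chi_1\cdot x,\dots,\chi_{2a-1}\cdot x).
\]
Then $(U,\chi_1,h)$ is a block of weight $w$. For uniform $x$, the bits
$\chi_k\cdot x$ are independent and uniform.
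\end{lem}

\begin{proof}
If the supports of $\chi_1$ and $\chi_k$ share $w'$ points, then $w'\equiv w\pmod 2$.
So $|\chi_1+\chi_k|=2(w-w')$ is divisible by $4$. All products $\chi_k\cdot\chi_l$ are
equal, so the generators of $U$ are orthogonal to each other and to $\chi_1$. Hence $U$
is doubly even and $\chi_1\in U^\perp$.

If $c\in U^\perp$, then $\chi_k\cdot c=\chi_1\cdot c$ for all $k$. Adding $c$ to $x$
therefore adds $\chi_1\cdot c$ to every argument of $\maj$, and so to its value. The
last assertion follows from linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
(a) Take $p=4a-2$, and let $\chi_1,\dots,\chi_{2a-1}$ have disjoint supports of size $2$.
Lemma~\ref{lem:maj} gives a block of weight $2\equiv n+1\pmod4$. Changing one coordinate
of $x$ changes one bit $\chi_k\cdot x$. So $x$ is sensitive exactly when $a-1$ or $a$ of
these bits equal $1$, and
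\[
\theta=2^{1-2a}\left[\binom{2a-1}{a-1}+\binom{2a-1}{a}\right]=2\beta_a .
\]
Since $p+4b=2n$, Proposition~\ref{prop:main} applies. It gives the bound
$2^{n+1}\beta_a\beta_b=\binom{2a}{a}\binom{2b}{b}$.

(b) Take $p=a(2a-1)$, and index the coordinates by the edges of the complete graph on
$\{1,\dots,2a\}$. For $k\le2a-1$, let $\chi_k$ be the indicator vector of the edges
at $k$. These vectors have odd weight $2a-1\equiv n+1\pmod 4$, and any two of their
supports share exactly one edge. They are linearly independent, because the edge
$\{k,2a\}$ occurs only in $\chi_k$. So Lemma~\ref{lem:maj} applies.

Changing one coordinate of $x$ changes at most two bits $\chi_k\cdot x$. At a sensitive
point, the number of these bits equal to $1$ therefore lies between $a-2$ and $a+1$. Thus
\begin{equation}\label{eq:star}
\theta\le2^{1-2a}\sum_{k=a-2}^{a+1}\binom{2a-1}{k}=4^{1-a}\binom{2a}{a-1}.
\end{equation}
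Proposition~\ref{prop:main} gives the stated bound.

(c) Take $p=7$. Let $U^\perp$ be the $[7,4,3]$ Hamming code, so that all nonzero words of
$U$ have weight $4$. Let $\chi$ be the all-ones word. It lies in $U^\perp$ and has weight
$7\equiv n+1\pmod 4$. Every $x\in\F_2^7$ is within distance $1$ of a unique word of
$U^\perp$; let $h(x)$ be the parity of the weight of that word. Then $(U,\chi,h)$ is a
block. The $16$ words of $U^\perp$ are not sensitive, so $\theta\le7/8$.
Proposition~\ref{prop:main} with $b=(n-4)/2$ gives the bound
$\frac78\,2^n\beta_b=14\binom{n-4}{(n-4)/2}$.
\end{proof}

\section{Stability of the Hurwitz--Radon theorem}\label{sec:lower}

We prove Theorem~\ref{thm:stab}. For $r=1$ we may take $N'=N$, so assume $r\ge2$.
Let $A_1,\dots,A_r$ be real $N\times s$ matrices satisfying \eqref{eq:hurwitz}. Put
\[
d=N-s,\qquad m=N+s,\qquad \zeta=d\sqrt{r(r+1)/2}.
\]
We write $\Tr$ for the ordinary trace and $\|\cdot\|_F$ for the Frobenius norm. In this
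section $|x|$ is the Euclidean norm of $x\in\R^r$.

\subsection{The error in the Clifford relations}
On the $m$-dimensional space $V=\R^s\oplus\R^N$ define the symmetric operators
\[
\Gamma_i=\begin{pmatrix}0&A_i^T\\A_i&0\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
P_{ij}=\delta_{ij}I-\tfrac12(\Gamma_i\Gamma_j+\Gamma_j\Gamma_i).
\]
For $x\in\R^r$ let $A(x)=\sum_i x_iA_i$ and $P(x)=\sum_{i,j}x_ix_jP_{ij}$. By
\eqref{eq:hurwitz}, $A(x)^TA(x)=|x|^2I$. So $P(x)$ is zero on $\R^s$ and equals
$|x|^2I-A(x)A(x)^T$ on $\R^N$. For $|x|=1$ it is an orthogonal projection of rank $d$.
Put $P=P_{11}$ and $Q=I-P$.

\begin{lem}\label{lem:P}
\begin{enumerate}
\item[(a)] $\|P_{ii}\|_F^2=d$, and $\|P_{ij}\|_F^2\le d/2$ for $i\ne j$.
\item[(b)] There are operators $B_1,\dots,B_r$ on $V$ with $PB_i=B_i$ and
\[
QP_{ij}Q=\tfrac12(B_i^TB_j+B_j^TB_i)\qquad\text{for all }i,j.
\]
\end{enumerate}
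\end{lem}

\begin{proof}
(a) The first statement is clear. For $i\neq j$, the two operators
$P_\pm=\frac12(P_{ii}+P_{jj})\pm P_{ij}$ are values of $P(x)$ at unit vectors. Hence
\[
4\|P_{ij}\|_F^2=\|P_+-P_-\|_F^2=2d-2\Tr(P_+P_-)\le2d .
\]

(b) It suffices to work on $\R^N$, where $Q=A_1A_1^T$, and to extend by zero on $\R^s$.
Let $M=A_1^TA(x)$. By \eqref{eq:hurwitz}, $M+M^T=2x_1I$, so $MM^T=M^TM$. Therefore
\[
A_1^TP(x)A_1=|x|^2I-MM^T=|x|^2I-M^TM=A(x)^TPA(x).
\]
With $B_i=PA_iA_1^T$, this gives
$QP(x)Q=\bigl(\sum_i x_iB_i\bigr)^T\bigl(\sum_i x_iB_i\bigr)$. Now compare coefficients.
\end{proof}

\subsection{Two auxiliary Clifford systems}
Let $\Cl$ be the real Clifford algebra on $2r$ anticommuting generators
$e_1,\dots,e_r,e'_1,\dots,e'_r$, each of square $1$. For $J\subseteq\{1,\dots,r\}$, let
$e_J$ and $e'_J$ denote products taken in increasing order. Declare the monomials
$e_Je'_{J'}$ to be orthonormal, and let $\Cl$ act on itself by left multiplication. The
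generators act as symmetric orthogonal operators. Every monomial other than $1$ has
trace zero.

Let $W=V\otimes\Cl$, an ordinary tensor product. For an operator $T$ on $W$ put
\[
\tau(T)=\frac{\Tr T}{\dim\Cl},\qquad
\|T\|_1=\tau\bigl((T^TT)^{1/2}\bigr),\qquad \|T\|_2=\tau(T^TT)^{1/2}.
\]
The norm $\|\cdot\|_1$ is invariant under left and right multiplication by orthogonal
operators, and $|\tau(T)|\le\|T\|_1$. The Cauchy--Schwarz inequality for the singular
values gives
\begin{equation}\label{eq:CS}
\|T\|_1\le\Bigl(\frac{\rank T}{\dim\Cl}\Bigr)^{1/2}\|T\|_2 .
\end{equation}
If $T=\sum_\omega T_\omega\otimes\omega$ and $T'=\sum_\omega T'_\omega\otimes\omega$,
with $\omega$ running over the monomials, then
\begin{equation}\label{eq:parseval}
\tau(T^TT')=\sum_\omega\Tr(T_\omega^TT'_\omega).
\end{equation}

Define symmetric operators on $W$ by
\[
a_i=\Gamma_i\otimes1,\qquad b_i=\varepsilon\otimes e_i,\qquad
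c_i=\varepsilon\otimes e_i' .
\]
The $2r$ operators $b_i,c_i$ are pairwise anticommuting involutions. Each of them
anticommutes with every $a_j$. Hence the operators
\[
X=\tfrac12\sum_ia_ib_i,\qquad Y=\tfrac12\sum_ib_ic_i,\qquad Y'=\tfrac12\sum_ia_ic_i
\]
are skew-symmetric. We have $[X,c_j]=0$, and
\begin{align*}
[X,b_j]&=\tfrac12\sum_ia_i(b_ib_j+b_jb_i)=a_j,\\
[X,a_j]&=-\tfrac12\sum_i(a_ia_j+a_ja_i)b_i=-b_j+\sum_i(P_{ij}\otimes1)b_i .
\end{align*}
It follows that
\begin{equation}\label{eq:so3}
[X,Y]=Y',\qquad[X,Y']=-Y+Z,\qquad\text{where}\quad
Z=\tfrac12\sum_{i,j}P_{ij}\otimes e_ie_j' .
\end{equation}

The next lemma is the key estimate. Although $Z$ has $r^2$ terms, its trace norm is only
$O(rd)$.

\begin{lem}\label{lem:Z}
$\|Z\|_1\le\zeta$.
\end{lem}

\begin{proof}
By \eqref{eq:parseval} and Lemma~\ref{lem:P}(a),
\[
\|Z\|_2^2\le\tfrac14\Bigl(rd+r(r-1)\frac d2\Bigr)=\frac{r(r+1)d}{8}.
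\]
Write $P,Q$ also for $P\otimes1,Q\otimes1$. Put $\mathbf B=\sum_iB_i\otimes e_i$ and
$\mathbf B'=\sum_iB_i\otimes e_i'$. Lemma~\ref{lem:P}(b) gives
\[
Z=PZ+QZP+QZQ
=PZ+QZP+\tfrac14\mathbf B^TP\,\mathbf B'-\tfrac14(\mathbf B')^TP\,\mathbf B .
\]
Each of the last four terms factors through $P$. So $\rank Z\le4d\dim\Cl$, and
\eqref{eq:CS} gives $\|Z\|_1^2\le4d\cdot r(r+1)d/8=\zeta^2$.
\end{proof}

\subsection{An exact Clifford system that almost preserves $V$}
Let $S=e^{\pi X/2}$, an orthogonal operator, and put
\[
g_i=S^{-1}b_iS .
\]
These are pairwise anticommuting symmetric involutions. For $I\subseteq\{1,\dots,r\}$,
let $g_I$ be the product of the $g_i$, $i\in I$, in increasing order. Neither $X$ nor
$b_i$ involves the generators $e'_j$. We can therefore write
\[
g_I=\sum_JG_{I,J}\otimes e_J
\]
with operators $G_{I,J}$ on $V$. Put $G_I=G_{I,\varnothing}$.

\begin{lem}\label{lem:G}
$\|G_I\|_F^2\ge m-\pi\zeta$ for every $I$.
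\end{lem}

\begin{proof}
By \eqref{eq:so3},
\[
\frac{\mathrm d}{\mathrm dt}\Bigl(e^{-tX}(Y\cos t+Y'\sin t)e^{tX}\Bigr)
=-(\sin t)\,e^{-tX}Ze^{tX}.
\]
Integrating over $[0,\pi/2]$ and using Lemma~\ref{lem:Z}, we get
\[
\|S^{-1}Y'S-Y\|_1\le\zeta .
\]
The operator $Y'$ commutes with every $b_i$, so $S^{-1}Y'S$ commutes with $g_I$. As $g_I$
is orthogonal, it follows that $\|[Y,g_I]\|_1\le2\zeta$.

Let $R=e^{\pi Y/2}$. The derivative of $e^{tY}g_Ie^{-tY}$ is $e^{tY}[Y,g_I]e^{-tY}$.
Integrating again over $[0,\pi/2]$ gives
\begin{equation}\label{eq:swap}
\|Rg_IR^{-1}-g_I\|_1\le\pi\zeta .
\end{equation}

Now $Y=1\otimes\frac12\sum_ie_ie_i'$. So $R$ commutes with all operators of the form
$T\otimes1$. Moreover $[Y,1\otimes e_j]=-1\otimes e_j'$ and
$[Y,1\otimes e_j']=1\otimes e_j$, whence $R(1\otimes e_j)R^{-1}=-1\otimes e_j'$. Thus
\[
Rg_IR^{-1}=\sum_J(-1)^{|J|}\,G_{I,J}\otimes e'_J .
\]
The only monomial common to this expansion and that of $g_I$ is $1$. By
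\eqref{eq:parseval}, $\tau(g_I^TRg_IR^{-1})=\|G_I\|_F^2$. Since $\tau(g_I^Tg_I)=m$,
inequality \eqref{eq:swap} yields
\[
m-\|G_I\|_F^2=\tau\bigl(g_I^T(g_I-Rg_IR^{-1})\bigr)\le\pi\zeta .\qedhere
\]
\end{proof}

\subsection{Extracting a Hurwitz--Radon system}
Let $\Pi$ be the orthogonal projection of $W$ onto the $m$-dimensional subspace
$V\otimes\R1$. The compression of $g_I$ to this subspace is $G_I$. Define
\[
E=2^{-r}\sum_Ig_I\Pi g_I^T .
\]
Then $E$ is symmetric, its eigenvalues $\lambda_k$ lie in $[0,1]$, and $\Tr E=m$. Since
$g_ig_I=\pm g_{I\triangle\{i\}}$, the operator $E$ commutes with every $g_i$. Using this
and Lemma~\ref{lem:G},
\[
\Tr E^2=\Tr(\Pi E)=2^{-r}\sum_I\|G_I\|_F^2\ge m-\pi\zeta .
\]
Let $F\subseteq W$ be the sum of the eigenspaces of $E$ with eigenvalue greater than
$1/2$. Then
\begin{equation}\label{eq:dimF}
|\dim F-m|\le\sum_k\min(\lambda_k,1-\lambda_k)
\le2\sum_k\lambda_k(1-\lambda_k)\le2\pi\zeta .
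\end{equation}

Let $\alpha$ be the linear operator on $\Cl$ that is $+1$ on even monomials and $-1$ on
odd ones. Put $\Theta=\varepsilon\otimes\alpha$. This symmetric involution anticommutes
with all $a_i$ and $b_i$. It therefore commutes with $X$ and $S$, and anticommutes with
all $g_i$. It also commutes with $\Pi$, and hence with $E$.

Thus $F$ is invariant under $\Theta$ and under all $g_i$. Let $F_\pm$ be the
$\pm1$-eigenspaces of $\Theta$ on $F$. Each $g_i$ interchanges $F_+$ and $F_-$, so these
spaces have the same dimension $N'$. The $g_i$ are anticommuting symmetric involutions, so
the maps $g_i:F_+\to F_-$ satisfy the Hurwitz equations. By the Hurwitz--Radon theorem,
either $N'=0$ or $\rho(N')\ge r$.

Finally, $N=(m+d)/2$, and $r+1\le3r/2$ because $r\ge2$. So \eqref{eq:dimF} gives
\[
|N'-N|\le\pi\zeta+\frac d2\le\Bigl(\frac{\pi\sqrt3}{2}+\frac14\Bigr)rd\le3rd .
\]
This proves Theorem~\ref{thm:stab}.\qed

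\section{Orders of magnitude and comparison}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:order}]
\emph{Lower bounds.} In every case $\rho(N)<r\le2n+2$. Suppose that $[r,N-d,N]$ is
admissible over $\R$, and take $N'$ from Theorem~\ref{thm:stab}. Since $\rho(2^k)$
increases with $k$, the integer $N'$ is divisible by $2^{n+1}$. Hence
$2^n\le|N-N'|\le3rd$, and $d\ge2^n/(6n+6)$.

\emph{Upper bounds.} It is enough to treat $N=2^n$. Indeed, if $N>2^n$, then $N-2^n$ is
divisible by $2^{n+1}$, and $\rho(2^{n+1})\ge2n+2$. We may then take the direct sum with
a Hurwitz--Radon system of size $[r,N-2^n,N-2^n]$. Below we use the standard inequality
$\beta_k\le(\pi k)^{-1/2}$.

Let $n\equiv1\pmod4$. Apply Theorem~\ref{thm:upper}(a) with $a=(n-1)/4$ and $b=(n+3)/4$.
This gives
\[
\Delta_\Z(2n+2,2^n)\le2^{n+1}\beta_a\beta_b
\le\frac{2^{n+3}}{\pi\sqrt{(n-1)(n+3)}}\le\frac8\pi\cdot\frac{2^n}{n}.
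\]
The same bound holds for $r=2n+1$ by monotonicity.

Let $n\equiv2\pmod 4$ and $r=2n+1$. The doubling lemma (see \cite{Sh,ZH}) turns an integer
identity of size $[r',s',N']$ into one of size $[r'+1,2s',2N']$. Applying it to the
previous case gives
\[
\Delta_\Z(2n+1,2^n)\le2\,\Delta_\Z(2n,2^{n-1})\le\frac8\pi\cdot\frac{2^n}{n-1}.
\]

Finally, let $n$ be even and large. Choose $a=\sqrt{n/3}+O(1)$ with
$2a\equiv n+2\pmod4$, and put
\[
b=\Bigl\lfloor\frac{2n+1-a(2a-1)}{4}\Bigr\rfloor=\frac n3+O(\sqrt n).
\]
Since $\binom{2a}{a-1}\le\binom{2a}{a}$, Theorem~\ref{thm:upper}(b) gives
\[
\Delta_\Z(2n+2,2^n)\le2^{n+2}\beta_a\beta_b\le\frac{2^{n+2}}{\pi\sqrt{ab}}
=\Bigl(\frac{4\cdot3^{3/4}}{\pi}+o(1)\Bigr)\frac{2^n}{n^{3/4}} .\qedhere
\]
\end{proof}

We end by checking the ranges of strict improvement stated in the introduction. Let $d$
denote the bound from Theorem~\ref{thm:upper}. We use $\beta_{k-1}/\beta_k=2k/(2k-1)$.
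\begin{itemize}
\item For $n\equiv1\pmod4$, part (a) with $a=2$ gives
$d/\varphi(n)=\frac34\cdot\frac{n-1}{n-2}$. This is less than $1$ for $n\ge9$.
\item For $n\equiv2\pmod4$, part (c) gives
$d/\varphi(n)=\frac78\cdot\frac{n-2}{n-3}$. This is less than $1$ for $n\ge14$.
\item For $n\equiv0\pmod4$ and $n\ge68$, part (b) with $a=3$ and $b=n/2-4$ gives
\[
\frac{\varphi(n)}{d}=\frac{16}{15}\prod_{j=0}^{3}\Bigl(1-\frac1{n-2j}\Bigr)
\ge\frac{16}{15}\Bigl(1-\frac1{68}-\frac1{66}-\frac1{64}-\frac1{62}\Bigr)>1 .
\]
\end{itemize}
The table in the introduction uses part (a) with $(a,b)=(2,3),(3,4),(4,5)$ for
$n=9,13,17$, and part (c) for $n=14$.

\begin{thebibliography}{99}

\bibitem{BL} L.~Ben Efraim and F.~Lust-Piquard,
\emph{Poincar\'e type inequalities on the discrete cube and in the CAR algebra},
Probab. Theory Related Fields \textbf{141} (2008), 569--602.

\bibitem{BTL} S.~Bravyi, B.~M.~Terhal and B.~Leemhuis,
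\emph{Majorana fermion codes}, New J. Phys. \textbf{12} (2010), 083039.

\bibitem{CRSV} R.~Chao, B.~W.~Reichardt, C.~Sutherland and T.~Vidick,
\emph{Overlapping qubits}, Proc. Innovations in Theoretical Computer Science (ITCS), 2017.

\bibitem{DOT} M.~De Chiffre, N.~Ozawa and A.~Thom,
\emph{Operator algebraic approach to inverse and stability theorems for amenable groups},
Mathematika \textbf{65} (2019), 98--118.

\bibitem{DF} C.~F.~Doran, M.~G.~Faux, S.~J.~Gates~Jr., T.~H\"ubsch, K.~M.~Iga,
G.~D.~Landweber and R.~L.~Miller,
\emph{Codes and supersymmetry in one dimension},
Adv. Theor. Math. Phys. \textbf{15} (2011), 1909--1970.

\bibitem{GH} W.~T.~Gowers and O.~Hatami,
\emph{Inverse and stability theorems for approximate representations of finite groups},
Sb. Math. \textbf{208} (2017), 1784--1817.

\bibitem{HHZ} Y.-Q.~Hu, H.-L.~Huang and C.~Zhang,
\emph{$\Z_2^n$-graded quasialgebras and the Hurwitz problem on compositions of quadratic
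forms}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1506.01502.

\bibitem{Hu} A.~Hurwitz,
\emph{\"Uber die Komposition der quadratischen Formen},
Math. Ann. \textbf{88} (1922), 1--25.

\bibitem{LS} T.~Y.~Lam and T.~L.~Smith,
\emph{On Yuzvinsky's monomial pairings},
Quart. J. Math. Oxford (2) \textbf{44} (1993), 215--237.

\bibitem{LMO} A.~Lenzhen, S.~Morier-Genoud and V.~Ovsienko,
\emph{New solutions to the Hurwitz problem on square identities},
J. Pure Appl. Algebra \textbf{215} (2011), 2903--2911.

\bibitem{PR} D.~M.~Pellegrino and A.~Raposo~Jr.,
\emph{Hilbertian Kahane--Salem--Zygmund inequalities: extremizers and quantitative gaps},
arXiv:2608.08246.

\bibitem{Ra} J.~Radon,
\emph{Lineare Scharen orthogonaler Matrizen},
Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.

\bibitem{Sh} D.~B.~Shapiro,
\emph{Compositions of Quadratic Forms}, de Gruyter, Berlin, 2000.

\bibitem{Yu} S.~Yuzvinsky,
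\emph{A series of monomial pairings},
Linear and Multilinear Algebra \textbf{15} (1984), 109--119.

\bibitem{ZH} C.~Zhang and H.-L.~Huang,
\emph{A generalization of the doubling construction for sums of squares identities},
SIGMA \textbf{13} (2017), 064; arXiv:1705.04913.

\end{thebibliography}

\end{document}
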